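\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother

\newcommand{\Joy}{\mathbf{sSet}_{(\infty,1)}}
\newcommand{\Fin}{\mathcal F\mathrm{in}_*}
\newcommand{\LD}{\mathbf{LDbl}}
\newcommand{\CC}{\mathbf{coCart}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Stair}{\mathcal S\mathrm{tair}}
\newcommand{\Int}{\mathbb I\mathrm{nt}}
\newcommand{\Diag}{\mathcal D\mathrm{iag}}
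\newcommand{\Ar}{\mathcal A\mathrm r}
\newcommand{\RMap}{\mathbf R\mathrm{Map}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bM}{\mathbb M}
\newcommand{\bW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}

\title{An elementary comparison of two models for symmetric monoidal $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dutta's theorem that the marked diagonal is a
Quillen equivalence from special left double fibrations to special
coCartesian fibrations, with the staircase construction as its derived
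functor. One extension lemma for subcomplexes of a triangular grid shows
that the staircase is a coCartesian fibration and computes its fibers.
One explicit homotopy then shows that the staircase is inverse to the
construction of coCartesian strings. The proof uses neither
straightening nor the equivalence between the diagonal and the total
simplicial set, and it applies over an arbitrary simplicial set.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Two models for symmetric monoidal structures}
Following Segal \cite{Seg74}, a commutative multiplication can be
recorded as a diagram on finite pointed sets whose value at
$\langle k\rangle$ is the $k$-th power of its value at
$\langle1\rangle$. Such a diagram is called \emph{special}. For
$(\infty,1)$-categories, Lurie presents the diagram by a coCartesian
fibration over the nerve $\Fin$ of finite pointed sets
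\cite[Definition~2.0.0.7]{HA}. Dutta \cite{Dut26} presents it by a
\emph{left double fibration}: a simplicial object in quasi-categories
over $\Fin$ in which a horizontal simplex is determined, up to
contractible choice, by its first vertex and its image in the base.

Two constructions relate these models. The \emph{coCartesian strings}
$\Int(\cX)$ of a coCartesian fibration $\cX$ have the coCartesian edges
as horizontal arrows and the edges in the fibers as vertical arrows. In
the \emph{staircase} $\Stair(\bE)$ of a left double fibration $\bE$, an
edge consists of a horizontal arrow and then a vertical one. The functor
$\Int$ has a left adjoint $\Diag$, the marked diagonal.

\subsection*{Overview of the results}
We reprove the main theorem of \cite[\S4.4.4]{Dut26}. Its precise form
is Theorem~\ref{thm:main}.

\begin{unnumberedtheorem}
The adjunction $\Diag\dashv\Int$ is a Quillen equivalence between the
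model structures for special left double fibrations and for special
coCartesian fibrations over $\Fin$. The functors $\Stair$ and $\Int$
preserve fibrant objects, and on these there are natural weak
equivalences
\[
\bE\longrightarrow\Int(\Stair(\bE)^\natural),
\qquad
\cX\longleftarrow\Diag\Int(\cX)\longrightarrow\Stair(\Int(\cX))^\natural.
\]
\end{unnumberedtheorem}

The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item A simplex of the staircase is a map from a triangular grid. Maps
to a left double fibration extend along inclusions of subcomplexes of
this grid whose rows are cones (Lemma~\ref{lem:cone}).
\item Applied to a horn, this lemma shows that $\Stair(\bE)$ is a
coCartesian fibration. Applied to the grid with one more column, it
shows that $\Stair(\bE)$ has the same fibers as $\bE$. Hence
$\Int\circ\Stair\simeq\id$.
\item The poset underlying the grid deforms onto its diagonal along
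horizontal arrows. Hence $\Stair\circ\Int\simeq\id$.
\end{enumerate}
All statements about $\Diag$, and the passage to special objects, then
follow formally. No step depends on the base, so we work over any
simplicial set.

\subsection*{Relation to other work}
The theorem, its model structures and its comparison maps are Dutta's.
His proof fills horns in the staircase one component at a time
\cite[Appendix~A]{Dut26}. It twice invokes a theorem of Stevenson,
that the diagonal and the total simplicial set of a bisimplicial set are
Joyal equivalent: once to compute fibers, and once to compute the
derived unit, where a recognition criterion for coCartesian equivalences
is also needed. Here Lemma~\ref{lem:cone} replaces the horn computation
and the first use of Stevenson's theorem. Step (3) replaces the second
use and the criterion. We assume no result of \cite{Dut26}. The routine
facts about the model structures and the adjunction, which also appear
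there, are reproved below.

The equivalence of the underlying homotopy theories goes back to Nuiten
\cite{Nui23}, who deduces it from a reflection theorem for fibrations of
double $\infty$-categories. Our grid is his arrow double category, and
the plan of writing down functors in both directions is in the spirit of
his work. Over a category, coCartesian fibrations can also be rectified
to strict diagrams \cite[\S3.2.5]{HTT}, \cite{Ngu22}. We use none of
these theorems.

Some of our tools are adapted from familiar ones. The staircase is the
total simplicial set of Artin and Mazur \cite{AM66}, and the grid is
Illusie's total d\'ecalage of a simplex. The cones in
Lemma~\ref{lem:cone} express the extra degeneracy of the d\'ecalage,
which is exploited for weak homotopy equivalences in \cite{Ste12}. The
first step of that lemma is a cancellation argument of the kind used by
Joyal and Tierney \cite{JT07}. The deformation in step (3) is the usual
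one for the free coCartesian fibration; compare \cite{GHN17}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions. Sections~\ref{sec:double}
and~\ref{sec:cocart} set up the two homotopy theories, and
Section~\ref{sec:comparison} contains the proof.

\section{General preliminaries}\label{sec:prelim}

In this section, we fix the base and record two formal lemmas on
localization.

\subsection{Conventions}
We write $\Joy$ for the Joyal model structure. Weak equivalences and
fibrations of simplicial sets always refer to it. A coproduct of maps is
a weak equivalence, or a fibration, exactly when every summand is. A
weak equivalence between quasi-categories reflects the property of an
edge being an equivalence. For $q\geq2$, a horn $\Lambda^0[q]$ in a
quasi-category has a filler if its edge $\{0,1\}$ is an equivalence
\cite[Proposition~1.2.4.3]{HTT}.

We fix a simplicial set $\cB$ and a set $\mathsf I$ of inclusions
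$\cK\subseteq\cL$ of simplicial sets over $\cB$. The case of interest is
the following. Let $\cB=\Fin$, and let
$\rho_i:\langle k\rangle\to\langle1\rangle$ send $i$ to $1$ and
everything else to the basepoint. The \emph{inert fan} $\cJ_k$ consists
of a vertex over $\langle k\rangle$ and $k$ edges issuing from it, lying
over $\rho_1,\dots,\rho_k$. Let $\cV_k\subseteq\cJ_k$ consist of the $k$
distinct endpoints of these edges, and take
\begin{equation}\label{eq:fans}
\mathsf I=\{\cV_k\subseteq\cJ_k\mid k\geq0\}.
\end{equation}

\subsection{Localization}
A left Bousfield localization does not change the weak equivalences or
the fibrations between its fibrant objects
\cite[Theorem~3.2.13 and Proposition~3.3.16]{Hir03}. A model structure is
determined by its cofibrations and fibrant objects
\cite[Proposition~E.1.10]{Joy08}, so the choice of localizing maps below
is immaterial.

\begin{lemma}\label{lem:exist}
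Let $\mathbf N$ be a combinatorial model category in which every object
is cofibrant. Let $\{G_i\to G_i'\}$ be a set of natural transformations
between right Quillen functors $\mathbf N\to\Joy$. Then $\mathbf N$ has
a combinatorial left Bousfield localization whose fibrant objects are
the fibrant $Z$ for which every $G_iZ\to G_i'Z$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $F_i'\to F_i$ be the conjugate transformations of left adjoints.
Since $\mathbf N$ is left proper, we may localize at the maps
$F_i'\Delta[1]\to F_i\Delta[1]$ \cite[Theorem~4.7]{Bar10}. For fibrant
$Z$, the derived adjunction identifies $\RMap(F_i\Delta[1],Z)$ with the
core $\Fun(\Delta[1],G_iZ)^\simeq$, compatibly with the same
identification for $G_i'$. A map of quasi-categories is a weak
equivalence if and only if $\Fun(\Delta[1],-)^\simeq$ takes it to a
homotopy equivalence \cite[Tag~01HG]{Ker}.
\end{proof}

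\begin{lemma}\label{lem:descend}
Let $F:\mathbf N\rightleftarrows\mathbf M:G$ be a Quillen adjunction, and
let $\mathbf N'$ and $\mathbf M'$ be left Bousfield localizations. If
$G$ takes fibrant objects of $\mathbf M'$ to fibrant objects of
$\mathbf N'$, then $F:\mathbf N'\rightleftarrows\mathbf M':G$ is a
Quillen adjunction.
\end{lemma}

\begin{proof}
The functor $F$ preserves cofibrations, and $G$ preserves fibrations
between fibrant objects. This suffices by
\cite[Proposition~7.15]{JT07}.
\end{proof}

\section{Left double fibrations}\label{sec:double}

In this section, we set up the bisimplicial side of the comparison. The
first index of a bisimplicial set is horizontal and the second is
vertical. We put $(\cK\boxtimes\cA)_{m,r}=\cK_m\times\cA_r$ and
$\cB^h=\cB\boxtimes\Delta[0]$. Given $\bE\to\cB^h$ and
$\beta:\cK\to\cB$, let $\bE(\cK)_\beta$ be the simplicial set whose
$r$-simplices are the maps $\cK\boxtimes\Delta[r]\to\bE$ over $\beta$.
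This construction takes colimits in $\cK$ to limits. We drop $\beta$
when it is clear, and we write $\bE_c=\bE(\Delta[0])_c$ for the
\emph{fiber} at a vertex $c$ of $\cB$.

Regard bisimplicial sets as horizontal simplicial objects in $\Joy$, and
give the slice over $\cB^h$ the Reedy model structure
\cite[Chapter~15]{Hir03}. It is combinatorial, and its cofibrations are
the monomorphisms. The $m$-th level of $\bE$ is
$\coprod_{\sigma\in\cB_m}\bE(\Delta[m])_\sigma$. Thus $\bE\to\bE'$ is a
weak equivalence if and only if it induces one on each of these
summands. It is a (trivial) fibration if and only if each map
\begin{equation}\label{eq:matching}
\bE(\cL)\longrightarrow\bE(\cK)\times_{\bE'(\cK)}\bE'(\cL)
\end{equation}
is one, where $\cK\subseteq\cL$ ranges over the boundary inclusions over
$\cB$. By attaching cells, the same then holds for all inclusions. In
particular, each functor $\bE\mapsto\bE(\cK)$ is right Quillen, and
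$\bE(\cL)\to\bE(\cK)$ is a fibration when $\bE$ is fibrant.

\begin{definition}\label{def:double}
A Reedy fibration $\bE\to\cB^h$ is a \emph{left double fibration} if,
for every simplex $\sigma$ of $\cB$, the restriction to the first vertex
\[
\lambda_\sigma:\bE(\Delta[m])_\sigma\longrightarrow\bE_{\sigma(0)}
\]
is a weak equivalence, and hence a trivial fibration. It is
\emph{special} if, in addition, $\bE(\cL)\to\bE(\cK)$ is a weak
equivalence for every $\cK\subseteq\cL$ in $\mathsf I$.
\end{definition}

Lemma~\ref{lem:exist} gives model structures $\LD$ and $\LD^\spe$ whose
fibrant objects are the left double fibrations and the special ones,
respectively. By the two-out-of-three property applied to the maps
$\lambda_\sigma$, a map between left double fibrations is a weak
equivalence if and only if it is one on every fiber.

\begin{rmk}
For $\cB=\Fin$ and \eqref{eq:fans}, these are the model structures of
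\cite[\S2.7]{Dut26}. There, a left double fibration is required to
satisfy the Segal condition and the condition on $\lambda_f$ for edges
$f$. This is equivalent to Definition~\ref{def:double}. Indeed, under
either definition, restriction from the spine of $\sigma$ to its first
vertex is a composite of pullbacks of trivial fibrations $\lambda_f$.
So $\lambda_\sigma$ is a weak equivalence exactly when restriction from
$\sigma$ to its spine is. Since $\cB$ is a nerve, the Segal maps are the
coproducts of the latter restrictions. Finally,
$\bE(\cJ_k)\to\bE(\cV_k)=(\bE_{\langle1\rangle})^k$ is the map that
defines specialness in \cite[\S2.2]{Dut26}.
\end{rmk}

\section{CoCartesian fibrations}\label{sec:cocart}

In this section, we list what we need about marked simplicial sets. As
usual, $\cK^\flat$ and $\cK^\sharp$ carry the minimal and maximal
markings, and $\cX^\natural$ is a coCartesian fibration with its
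coCartesian edges marked. The $r$-simplices of $\Map^\flat(\cA,\cX)$ are
the marked maps $\cA\times\Delta[r]^\flat\to\cX$ over $\cB^\sharp$. The
following facts are dual to the indicated statements of \cite{HTT}, all
of which precede the straightening theorem for Cartesian fibrations.

\begin{enumerate}[label=(C\arabic*)]
\item An edge is coCartesian for an inner fibration if and only if every
relative horn $\Lambda^0[q]$, $q\geq2$, having it as edge $\{0,1\}$ has
a filler (2.4.1.4). If the edge $\{0,1\}$ of a $2$-simplex is
coCartesian, then $\{1,2\}$ is coCartesian if and only if $\{0,2\}$ is
(2.4.1.7). An edge in a fiber of a coCartesian fibration is coCartesian
if and only if it is an equivalence in that fiber (2.4.1.5, 2.4.2.8; see
also \cite{Rez}).
\item Marked simplicial sets over $\cB^\sharp$ form a combinatorial
model category $\CC$. The cofibrations are the monomorphisms, and the
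fibrant objects are the naturally marked coCartesian fibrations
(3.1.3.7, 3.1.4.1). A map between fibrant objects is a weak equivalence
if and only if it is one on every fiber (3.1.3.5).
\item With the mapping objects $\Map^\flat$, the model category $\CC$ is
enriched over $\Joy$ (3.1.4.5).
\item For every inclusion $\cA\subseteq\cA'$ of marked simplicial sets,
the inclusion
\[
(\{0\}\times\cA')\cup(\Delta[1]^\sharp\times\cA)
\subseteq\Delta[1]^\sharp\times\cA'
\]
is a trivial cofibration in $\CC$, for any structure map to
$\cB^\sharp$ (3.1.2.3, 3.1.3.4).
\end{enumerate}

\begin{lemma}\label{lem:deform}
Let $\cA\subseteq\cA'$ be marked simplicial sets over $\cB^\sharp$, with
the induced marking on $\cA$. Let
$H:\Delta[1]^\sharp\times\cA'\to\cA'$ be a marked map, not necessarily
over $\cB$. Suppose that $H_1=\id$, that $H_0$ lands in $\cA$, and that
$H$ carries $\Delta[1]^\sharp\times\cA$ into $\cA$. Then
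$\cA\subseteq\cA'$ is a trivial cofibration in $\CC$.
\end{lemma}

\begin{proof}
Regard $\Delta[1]^\sharp\times\cA'$ as lying over $\cB^\sharp$ through
$H$. The inclusion at $1$, followed by $H$, exhibits $\cA\subseteq\cA'$
as a retract of the map in (C4).
\end{proof}

In particular, $\Delta\{0\}^\sharp\subseteq\Delta[m]^\sharp$ is a trivial
cofibration over any simplex of $\cB$: take $H(0,i)=0$ and $H(1,i)=i$.

\begin{definition}
A fibrant object $\cX$ of $\CC$ is \emph{special} if
$\Map^\flat(\cL^\sharp,\cX)\to\Map^\flat(\cK^\sharp,\cX)$ is a weak
equivalence for every $\cK\subseteq\cL$ in $\mathsf I$.
\end{definition}

By (C3) and Lemma~\ref{lem:exist}, these are the fibrant objects of a
left Bousfield localization $\CC^\spe$. In the case \eqref{eq:fans}, this
is the model structure of \cite[\S3.6]{Dut26}. In that case
$\Map^\flat(\cJ_k^\sharp,\cX)\to\cX_{\langle k\rangle}$ is a trivial
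fibration, and a section of it is a choice of the transport functors
$(\rho_i)_!$. Specialness therefore says that these functors induce an
equivalence $\cX_{\langle k\rangle}\to(\cX_{\langle1\rangle})^k$ for
every $k\geq0$, which is Lurie's condition.

\section{Comparison of the two models}\label{sec:comparison}

In this section, we prove the theorem. We treat coCartesian strings in
\S\ref{sub:strings}, the staircase in \S\ref{sub:stair}, and the two
composites in \S\ref{sub:equiv}.

\subsection{CoCartesian strings and the marked diagonal}\label{sub:strings}

For $\bE$ over $\cB^h$, the \emph{marked diagonal} $\Diag(\bE)$ has
$q$-simplices $\bE_{q,q}$. Its marked edges are the vertical
degeneracies of the elements of $\bE_{1,0}$. The functor $\Diag$
preserves colimits, and
$\Diag(\cK\boxtimes\cA)=\cK^\sharp\times\cA^\flat$. It therefore has a
right adjoint $\Int$, which satisfies
\begin{equation}\label{eq:shape}
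\Int(\cX)(\cK)\cong\Map^\flat(\cK^\sharp,\cX)
\end{equation}
naturally in $\cK\to\cB$. In particular, $\Int(\cX)_c=\cX_c$.

\begin{proposition}\label{prop:adjunction}
The adjunction $\Diag\dashv\Int$ is a Quillen adjunction
$\LD\rightleftarrows\CC$ and a Quillen adjunction
$\LD^\spe\rightleftarrows\CC^\spe$. A fibrant object $\cX$ of $\CC$ is
special if and only if $\Int(\cX)$ is.
\end{proposition}

\begin{proof}
By \eqref{eq:matching}, \eqref{eq:shape} and (C3), the functor $\Int$
takes (trivial) fibrations to (trivial) Reedy fibrations. For fibrant
$\cX$, the map $\lambda_\sigma$ of $\Int(\cX)$ is restriction along the
trivial cofibration $\Delta\{0\}^\sharp\subseteq\Delta[m]^\sharp$. So
$\Int(\cX)$ is a left double fibration. The claim about specialness is
immediate from \eqref{eq:shape}. Now apply Lemma~\ref{lem:descend}
twice.
\end{proof}

\subsection{From left double fibrations to coCartesian fibrations}\label{sub:stair}

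Throughout this subsection, $\bE\to\cB^h$ is a left double fibration.

\subsubsection{The triangular grid}
A \emph{cell} of $\Delta[q]\boxtimes\Delta[q]$ is a pair $(T,S)$ of
nonempty subsets of $[q]$. It stands for the nondegenerate bisimplex
$\Delta^T\boxtimes\Delta^S$, with $T$ horizontal and $S$ vertical. A
subcomplex is a set of cells closed under shrinking $T$ and $S$. Let
\[
\bD[q]=\{(T,S)\mid\max S\leq\min T\}\subseteq\Delta[q]\boxtimes\Delta[q].
\]
These subcomplexes form a cosimplicial object. A simplex
$\sigma\in\cB_q$ makes $\bD[q]$ an object over $\cB^h$, through the
horizontal coordinate. The solid part of the following picture is
$\bD[2]$. The dashed column will be used in
Proposition~\ref{prop:fibers}.
\[
\begin{tikzcd}[sep=small]
(0,0)\ar[r]&(1,0)\ar[r]\ar[d]&(2,0)\ar[r,dashed]\ar[d]&(\infty,0)\ar[d,dashed]\\
&(1,1)\ar[r]&(2,1)\ar[r,dashed]\ar[d]&(\infty,1)\ar[d,dashed]\\
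&&(2,2)\ar[r,dashed]&(\infty,2)
\end{tikzcd}
\]

\begin{construction}
A $q$-simplex of the \emph{staircase} $\Stair(\bE)\to\cB$ consists of a
simplex $\sigma\in\cB_q$ and a map $\bD[q]\to\bE$ over $\sigma$. We write
an edge as $(h,v)$, where the horizontal arrow $h$ is its value on
$(\{0,1\},\{0\})$ and the vertical arrow $v$ is its value on
$(\{1\},\{0,1\})$. For a vertex $c$ of $\cB$, the vertical projections
$\bD[q]\to\Delta[0]\boxtimes\Delta[q]$ induce a map
\[
\iota_c:\bE_c\longrightarrow\Stair(\bE)_c,
\]
natural in $\bE$.
\end{construction}

Listing the values on the maximal cells $([j,q],[0,j])$ gives the
description of the staircase by tuples in \cite[\S4.1.1]{Dut26}.

For $U\subseteq[q]$, let $\bD[U]$ consist of the cells of $\bD[q]$ with
$S\cup T\subseteq U$. Then $\bD[U]\cap\bD[U']=\bD[U\cap U']$. Hence, for
a subcomplex $\cK\subseteq\Delta[q]$, a map $\cK\to\Stair(\bE)$ over
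$\sigma$ is the same as a map to $\bE$ over $\sigma$ from
\[
\bD(\cK)=\bigcup_{U\in\cK}\bD[U]=\{(T,S)\in\bD[q]\mid S\cup T\in\cK\}.
\]
The same gluing applies to the cosimplicial shapes $\bM[q]$ and $\Ar[q]$
below, whose faces intersect in the same way.

\subsubsection{The cone lemma}
Call a subcomplex $\bA\subseteq\bD[q]$ \emph{conical} if
$(T,S)\in\bA$ implies $(T\cup\{\max S\},S)\in\bA$. Its \emph{support} is
the set of those $S$ that occur in a cell of $\bA$. Each $\bD(\cK)$ is
conical with support $\cK$, and a union of conical subcomplexes is
conical.

\begin{lemma}\label{lem:cone}
Let $\bA\subseteq\bA'\subseteq\bD[q]$ be conical subcomplexes with the
same support, and let $\sigma\in\cB_q$. Every map $\bA\to\bE$ over
$\sigma$ extends to a map $\bA'\to\bE$ over $\sigma$.
\end{lemma}

\begin{proof}
We first show, by induction on $m\geq1$, that
$\bE(\Delta[m])_\tau\to\bE(\Lambda^0[m])_\tau$ is a trivial fibration
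for every $\tau\in\cB_m$. The horn $\Lambda^0[m]$ is built from
$\Delta\{0\}$ by attaching the proper faces containing $0$ in order of
dimension, each along a horn $\Lambda^0[k]$ with $k<m$. So
$\bE(\Lambda^0[m])_\tau\to\bE_{\tau(0)}$ is a trivial fibration. As
$\lambda_\tau$ is one too, the fibration in question is trivial by the
two-out-of-three property. Equivalently, maps to $\bE$ over $\tau$
extend along
\begin{equation}\label{eq:box}
(\Lambda^0[m]\boxtimes\Delta[r])\cup(\Delta[m]\boxtimes\partial\Delta[r])
\subseteq\Delta[m]\boxtimes\Delta[r]\qquad(m\geq1,\ r\geq0).
\end{equation}

Now suppose $\bA\neq\bA'$. Since $\bA'$ is conical, some cell $(T,S)$ of
$\bA'\setminus\bA$ has $\max S\in T$. Choose one with $(|S|,|T|)$
lexicographically least, and put $s=\max S=\min T$. The cell
$(\{s\},S)$ lies in $\bA$, because $\bA$ is conical and has $S$ in its
support. Hence $|T|\geq2$.

A face $(T',S')$ of $(T,S)$ lies in $\bA$ if and only if
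$(T'\cup\{\max S'\},S')$ does. The latter cell lies in $\bA'$, so by
minimality it lies in $\bA$ unless it equals $(T,S)$. Thus the only
faces missing from $\bA$ are $(T,S)$ and $(T\setminus\{s\},S)$.
Adjoining these two cells is a pushout of \eqref{eq:box}, and the result
is again conical with the same support. We conclude by induction on the
number of missing cells.
\end{proof}

\subsubsection{Horn filling}

\begin{proposition}\label{prop:horns}
The map $\Stair(\bE)\to\cB$ is a coCartesian fibration, and every edge
$(h,v)$ with $v$ degenerate is coCartesian.
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda^a[q]$ with $q\geq2$ and $0\leq a<q$, and consider a
map $\bD(\Lambda)\to\bE$ over $\sigma\in\cB_q$. By Lemma~\ref{lem:cone},
it extends to
\[
\bW=\{(T,S)\in\bD[q]\mid S\in\Lambda\}.
\]
If $S\notin\Lambda$, then $q\in S$, which forces $T=\{q\}$. So $\bD[q]$
is the union of $\bW$ and the last column $\Delta\{q\}\boxtimes\Delta[q]$,
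and these meet in $\Delta\{q\}\boxtimes\Lambda$. It remains to fill the
resulting horn $\Lambda\to\bE_{\sigma(q)}$. For $a>0$ we can do so,
since $\bE_{\sigma(q)}$ is a quasi-category. Thus $\Stair(\bE)\to\cB$ is
an inner fibration.

Suppose $a=0$, and that the edge $\{0,1\}$ of the given horn is $(h,v)$
with $v$ degenerate. The cell $(\{1,q\},\{0,1\})$ of $\bW$ gives an edge
$w$ of $\bE(\Delta[1])_f$, where $f=\sigma|_{\{1,q\}}$. Since
$\lambda_f(w)=v$ and $\lambda_f$ reflects equivalences, $w$ is an
equivalence. Its image in $\bE_{\sigma(q)}$ is the edge $\{0,1\}$ of the
horn in the last column, so that horn has a filler. By (C1), the edge
$(h,v)$ is coCartesian.

Finally, each $\lambda_f$ is surjective on vertices. So every edge $f$
of $\cB$ has a lift of this form with any prescribed source.
\end{proof}

\subsubsection{Fibers and coCartesian edges}

\begin{proposition}\label{prop:fibers}
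For every vertex $c$ of $\cB$, the map
$\iota_c:\bE_c\to\Stair(\bE)_c$ is a weak equivalence.
\end{proposition}

\begin{proof}
Every map to $\bE$ in this proof lies over the constant map at $c$.
Write $\infty=q+1$, and let
\[
\bM[q]=\{(T,S)\in\bD[q+1]\mid\infty\notin S\}
\]
be the grid with one more column. This is cosimplicial in $[q]$, with
$\infty$ fixed. Let $\cY_q$ be the set of maps $\bM[q]\to\bE$.
Restriction to $\bD[q]$ and to $\Delta\{\infty\}\boxtimes\Delta[q]$
gives maps
\[
\Stair(\bE)_c\xleftarrow{\ p_1\ }\cY\xrightarrow{\ p_2\ }\bE_c.
\]
The vertical projections $\bM[q]\to\Delta[0]\boxtimes\Delta[q]$ give a
map $e:\bE_c\to\cY$ with $p_1e=\iota_c$ and $p_2e=\id$. It therefore
suffices to show that $p_1$ and $p_2$ are trivial fibrations.

A map $\partial\Delta[q]\to\cY$ is a map to $\bE$ from the conical
subcomplex
\[
\bM(\partial)=\{(T,S)\in\bM[q]\mid[q]\not\subseteq S\cup T\}.
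\]
For $p_1$, we must extend a map from $\bM(\partial)\cup\bD[q]$ to
$\bM[q]$. Both are conical with support $\Delta[q]$, so
Lemma~\ref{lem:cone} applies.

For $p_2$, we are given compatible maps on $\bM(\partial)$ and on
$\Delta\{\infty\}\boxtimes\Delta[q]$. Lemma~\ref{lem:cone} extends the
first to $\{(T,S)\in\bM[q]\mid S\neq[q]\}$. This subcomplex meets the
last column only inside $\bM(\partial)$, so the two maps remain
compatible. The remaining cells have $S=[q]$, and hence
$T\subseteq\{q,\infty\}$. Filling them amounts to lifting
$\partial\Delta[q]\subseteq\Delta[q]$ against the target map
$t:\bE(\Delta[1])_{\id_c}\to\bE_c$. This map is a fibration. It is also
a weak equivalence, because the horizontal degeneracy is a common
section of $t$ and $\lambda_{\id_c}$. So the lift exists.
\end{proof}

\begin{corollary}\label{cor:edges}
An edge $(h,v)$ of $\Stair(\bE)$ is coCartesian if and only if $v$ is an
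equivalence in its fiber $\bE_c$. Consequently,
$\bE\mapsto\Stair(\bE)^\natural$ is a functor from fibrant objects of
$\LD$ to fibrant objects of $\CC$, and it preserves weak equivalences.
\end{corollary}

\begin{proof}
The surjections $[2]\to[1]$ with values $(0,1,1)$ horizontally and
$(0,0,1)$ vertically define a map $\bD[2]\to\bD[1]$. Composing it with
$(h,v)$ gives a $2$-simplex of $\Stair(\bE)$. Its edge $\{0,1\}$ is $h$
followed by a degenerate arrow, its edge $\{1,2\}$ is $\iota_c(v)$, and
its edge $\{0,2\}$ is $(h,v)$. By Proposition~\ref{prop:horns} and (C1),
the edge $(h,v)$ is coCartesian exactly when $\iota_c(v)$ is an
equivalence. By Proposition~\ref{prop:fibers}, this holds exactly when
$v$ is an equivalence.

Every map of left double fibrations preserves this condition, which
gives functoriality. Weak equivalences are detected on fibers on both
sides, so they are preserved by Proposition~\ref{prop:fibers} and the
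naturality of $\iota_c$.
\end{proof}

\subsection{The Quillen equivalences}\label{sub:equiv}

\subsubsection{The first composite}
Let $\bE$ be a left double fibration. Restriction along
$\bD[q]\subseteq\Delta[q]\boxtimes\Delta[q]$ sends simplices of
$\Diag(\bE)$ to simplices of $\Stair(\bE)$. It sends a marked edge to an
edge $(h,v)$ with $v$ degenerate. We thus obtain a natural map and its
adjunct,
\[
\psi_\bE:\Diag(\bE)\longrightarrow\Stair(\bE)^\natural,
\qquad
\chi_\bE:\bE\longrightarrow\Int(\Stair(\bE)^\natural).
\]
These are the maps with the same names in \cite[\S4.4]{Dut26}.

\begin{proposition}\label{prop:first}
The map $\chi_\bE$ is a weak equivalence between fibrant objects of
$\LD$.
\end{proposition}

\begin{proof}
The target is fibrant by Propositions~\ref{prop:adjunction}
and~\ref{prop:horns}. The unit of the adjunction sends an $r$-simplex
$x$ of $\bE_c$ to the simplex
$\Delta[r]\boxtimes\Delta[r]\to\Delta[0]\boxtimes\Delta[r]
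\xrightarrow{x}\bE$ of $\Diag(\bE)$, and $\psi_\bE$ restricts this to
$\iota_c(x)$. So $\chi_\bE$ is $\iota_c$ on the fiber at $c$, and
Proposition~\ref{prop:fibers} applies.
\end{proof}

\subsubsection{The second composite}
Let $\Ar[q]\subseteq\Delta[q]^\sharp\times\Delta[q]^\flat$ be the nerve
of the poset $\{(i,j)\mid0\leq j\leq i\leq q\}$, with the induced
marking. An edge is thus marked when $j$ is constant along it. The
marked simplicial set $\Ar[q]$ contains both the diagonal copy of
$\Delta[q]^\flat$ and $\Diag(\bD[q])$. A simplex $\sigma\in\cB_q$ makes
it an object over $\cB^\sharp$, through the first coordinate.

For a fibrant object $\cX$ of $\CC$, let a $q$-simplex of $\Omega(\cX)$
consist of $\sigma\in\cB_q$ and a marked map $\Ar[q]\to\cX$ over
$\sigma$. Restriction to the two subcomplexes, together with the
adjunction $\Diag\dashv\Int$, gives natural maps over $\cB$
\[
\cX\xleftarrow{\ \delta\ }\Omega(\cX)\xrightarrow{\ \theta\ }
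\Stair(\Int(\cX))^\natural.
\]
We mark an edge of $\Omega(\cX)$ when its image under $\delta$ is marked.

\begin{proposition}\label{prop:second}
The maps $\delta$ and $\theta$ are weak equivalences between fibrant
objects of $\CC$.
\end{proposition}

\begin{proof}
Let $\cA\subseteq\Ar[q]$ be the union of the diagonal and the
subcomplexes $\Ar[U]$ on the pairs with $i,j\in U$, for
$U\subsetneq[q]$. Lifting $\partial\Delta[q]\subseteq\Delta[q]$ against
$\delta$ amounts to extending a marked map $\cA\to\cX$ to $\Ar[q]$, over
$\cB$. Consider the order-preserving map
\[
H:\Delta[1]^\sharp\times\Ar[q]\longrightarrow\Ar[q],
\qquad H(0,i,j)=(j,j),\quad H(1,i,j)=(i,j).
\]
It fixes the coordinate $j$, so it preserves marked edges. It preserves
the diagonal and each $\Ar[U]$, and $H_0$ lands in the diagonal. By
Lemma~\ref{lem:deform}, the inclusion $\cA\subseteq\Ar[q]$ is a trivial
cofibration, so the extension exists. By our choice of marking, $\delta$
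then lifts against all monomorphisms of marked simplicial sets. It is
therefore a trivial fibration in $\CC$, and $\Omega(\cX)$ is fibrant.

Next we check that $\theta$ preserves marked edges. An edge of
$\Omega(\cX)$ is a $2$-simplex of $\cX$ with vertices indexed by
$(0,0)$, $(1,0)$ and $(1,1)$. Its first edge $h$ is coCartesian, and its
second edge $v$ lies in a fiber. The map $\delta$ sends it to the long
edge, and $\theta$ sends it to $(h,v)$. If the long edge is coCartesian,
then $v$ is an equivalence by (C1). So $(h,v)$ is coCartesian by
Corollary~\ref{cor:edges}.

Finally, the second projections $\Ar[q]\to\Delta[q]^\flat$ define a
section $e:\cX_c\to\Omega(\cX)_c$ of the trivial fibration $\delta_c$.
The composite $\theta_ce$ is the map $\iota_c$ for the left double
fibration $\Int(\cX)$. Hence $\theta_c$ is a weak equivalence by
Proposition~\ref{prop:fibers}, and $\theta$ is one by (C2).
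\end{proof}

\subsubsection{The Quillen equivalence for special objects}
Taking $\cB=\Fin$ and $\mathsf I$ as in \eqref{eq:fans}, the next
statement gives the theorem of the introduction.

\begin{theorem}\label{thm:main}
For every simplicial set $\cB$ and every set $\mathsf I$ of inclusions
over $\cB$, the adjunctions
\[
\Diag:\LD\rightleftarrows\CC:\Int,
\qquad
\Diag:\LD^\spe\rightleftarrows\CC^\spe:\Int
\]
are Quillen equivalences. Moreover, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A left double fibration $\bE$ is special if and only if the
coCartesian fibration $\Stair(\bE)$ is special. A fibrant object $\cX$
of $\CC$ is special if and only if $\Int(\cX)$ is special.
\item For every left double fibration $\bE$, the maps $\chi_\bE$ and
$\psi_\bE$ are weak equivalences in $\LD$ and $\CC$, respectively. If
$\bE$ is special, then $\chi_\bE$ is a weak equivalence between fibrant
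objects of $\LD^\spe$.
\item For every fibrant object $\cX$ of $\CC$, the counit $\varepsilon$
and the map $\psi$ form a natural zigzag of weak equivalences in $\CC$
\[
\cX\xleftarrow{\ \varepsilon_\cX\ }\Diag\Int(\cX)
\xrightarrow{\ \psi_{\Int(\cX)}\ }\Stair(\Int(\cX))^\natural.
\]
If $\cX$ is special, this is a zigzag of weak equivalences in $\CC^\spe$
whose two ends are fibrant.
\end{enumerate}
\end{theorem}

\begin{proof}
On both sides, specialness is invariant under weak equivalences between
fibrant objects, because it is tested by right Quillen functors. The
second half of (1) is part of Proposition~\ref{prop:adjunction}. For the
first half, Proposition~\ref{prop:first} shows that $\bE$ is special if
and only if $\Int(\Stair(\bE)^\natural)$ is, and we apply the second
half.

The homotopy category of a model category is the localization of its
full subcategory of fibrant objects at the weak equivalences. On these
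subcategories of $\LD$ and $\CC$, the functors $\Stair(-)^\natural$ and
$\Int$ preserve weak equivalences. By Propositions~\ref{prop:first}
and~\ref{prop:second}, they induce mutually inverse equivalences of
homotopy categories. By (1) and the invariance of specialness, both
functors and the maps $\chi$, $\delta$, $\theta$ restrict to special
objects. So the same conclusion holds for $\LD^\spe$ and $\CC^\spe$. In
both cases the right derived functor of $\Int$ is an equivalence, and
the Quillen adjunctions of Proposition~\ref{prop:adjunction} are
therefore Quillen equivalences \cite[Proposition~1.3.13]{Hov99}.

Every object of $\LD$ is cofibrant. Hence a map from $\Diag(\bE)$ to a
fibrant object of $\CC$ is a weak equivalence as soon as its adjunct is.
The adjuncts of $\psi_\bE$ and $\varepsilon_\cX$ are $\chi_\bE$ and an
identity, so both maps are weak equivalences. The remaining assertions
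of (2) and (3) follow from (1), since weak equivalences remain weak
equivalences after localization.
\end{proof}

\end{document}
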